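\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\ux}{{u(\cdot)}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}(\Rn)}
\newcommand{\PPlog}{\mathcal{P}^{\log}(\Rn)}
\newcommand{\Lp}{L_{\px}}
\newcommand{\Mo}{M_{\px,\ux}}
\newcommand{\lM}{\ell_{\qx}(\Mo)}
\newcommand{\BN}{\mathcal{N}^{\boldsymbol{w}}_{\px,\ux,\qx}}
\newcommand{\nm}[2]{\big\|#1\,|\,#2\big\|}

\begin{document}

\title[Convolutions in mixed Morrey-sequence spaces]{A short proof of the convolution inequality in variable exponent mixed Morrey-sequence spaces}
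\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, starting from the definitions, of the convolution inequality on which Almeida and Caetano built the theory of variable exponent Besov-Morrey spaces. The proof rests on the uniform boundedness of averages over balls in variable Morrey spaces. It also gives more than the original statement: the kernels may have any order of decay $m>n$, and $1/q$ needs only a $\log\log$ modulus of continuity. As a consequence, the characterization by Peetre maximal functions holds for all $a>\alpha+n/p^-$.
\end{abstract}

\maketitle

\section{Introduction}

Besov-Morrey spaces, which go back to the work of Kozono and Yamazaki \cite{KY94} on the Navier-Stokes equations, measure smoothness in a Morrey norm rather than in a Lebesgue norm. Almeida and Caetano \cite{AC20} extended this scale to the case where all indices depend on the point. To this end they combined the variable Morrey spaces $\Mo$ (see \cite{AHS08}) with the construction of Almeida and H\"ast\"o \cite{AH10}, and arrived at the mixed Morrey-sequence spaces $\lM$.

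For variable $q$ the Hardy-Littlewood maximal inequality is not available in such mixed spaces. Since \cite{DHR09} and \cite{AH10}, its role has been played by estimates for convolutions with the kernels
\[
\eta_{\nu,m}(x):=2^{n\nu}(1+2^\nu|x|)^{-m},\qquad \nu\in\Nz,\quad m>0.
\]
The central result of \cite{AC20}, Theorem~4.6 there, is of this kind. It states that $(f_\nu)_\nu\mapsto(\eta_{\nu,m}\ast f_\nu)_\nu$ is bounded in $\lM$ if $1\le p(x)\le u(x)\le\infty$, $1/p$ is globally and $1/q$ is locally $\log$-H\"older continuous, and
\begin{equation}\label{old}
m>n+c_{\log}(1/q)+n\max\Big\{0,\ \sup_{x\in\Rn}\big(\tfrac1{p(x)}-\tfrac1{u(x)}\big)-\tfrac1{p_\infty}\Big\}.
\end{equation}
The maximal function, atomic and molecular characterizations in \cite{AC20} all depend on it.

The proof in \cite{AC20} cuts $f_\nu$ into annuli around the ball on which the Morrey norm is tested. This produces a series which is estimated in several regimes, according to the relative sizes of the radii, $2^{-\nu}$ and $1$. It also imports three lemmas on variable exponents, and it distinguishes the cases $q^+<\infty$, $q^+=\infty$ and $q^-=\infty$. Caetano and Kempka \cite[Theorem~3.3]{CK20} use the same decomposition for the Triebel-Lizorkin-Morrey scale, and meet the same last term as in \eqref{old}. The term $c_{\log}(1/q)$ is already present for $u=p$, see \cite[Lemma~10]{KV12}, and it persists in later work such as \cite{Gon20}.

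Here we decompose the kernel instead of the function. The kernel is dominated by a geometric series of averages over balls, and for a single average there is only one comparison to make, between its radius and that of the test ball. We show in this way that averages are uniformly bounded in $\Mo$. The passage to sequences is then a pointwise estimate, the same for all $q$. Apart from elementary properties of the Luxemburg norm, no result on variable exponent spaces is used. Moreover, \eqref{old} is replaced by $m>n$, and the continuity required of $1/q$ is relaxed. We have not found these improvements in the literature.

Several ingredients have a history. The weights $\delta_\nu^{-1/\qx}$ come from \cite[Lemma~4.7]{AH10} and are used in \cite{AC20} as well; we only change the lower bound imposed on $\delta_\nu$. Dominating $\eta_{\nu,m}$ by averages is a standard step, cf.\ \cite{DHR09}. Lemma~\ref{lem:Lp} is known \cite[Sections~4.5 and 4.6]{DHHR11}, and the proof we include is a variant of the ``key estimate'' of \cite[Section~4.2]{DHHR11}. Controlling averages over large balls by averages over smaller ones, which is how we remove the last term of \eqref{old}, is a familiar device for generalized Morrey spaces, cf.\ \cite{Saw18}.

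Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:conv} the whole proof of the convolution inequality (Theorem~\ref{thm:main}). In Section~\ref{sec:peetre} we apply it to Peetre maximal functions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $B(x,r)$ is the open ball in $\Rn$ with centre $x$ and radius $r$, and $1/\infty=0$. We write $f\lesssim g$ if $f\le c\,g$, and $f\approx g$ if $f\lesssim g\lesssim f$. The constants may depend on $n$, on the exponents and on fixed parameters such as $m$, but not on functions, points, radii or $\nu$. The average of $|f|$ over a ball is denoted by
\[
A_tf(x):=\frac1{|B(x,t)|}\int_{B(x,t)}|f(y)|\,dy,\qquad t>0.
\]

\subsection{Variable exponents}

The class $\PP$ consists of the measurable functions $p:\Rn\to(0,\infty]$ whose essential infimum $p^-$ is positive; the essential supremum is $p^+$. Let $\phi_{p(x)}(s):=s^{p(x)}$ if $p(x)<\infty$. If $p(x)=\infty$, let $\phi_{p(x)}(s)$ be $0$ for $s\le1$ and $\infty$ for $s>1$. The space $\Lp$ is defined by
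\[
\varrho_\px(f):=\int_\Rn\phi_{p(x)}(|f(x)|)\,dx,\qquad
\nm{f}{\Lp}:=\inf\{\lambda>0:\varrho_\px(f/\lambda)\le1\}.
\]
By monotone convergence, $\nm f\Lp\le1$ is equivalent to $\varrho_\px(f)\le1$ (the unit ball property). If $p\ge1$, convexity and monotone convergence give the triangle inequality, also for infinite series. Still for $p\ge1$, if $G>0$ and $C\ge1$, then
\begin{equation}\label{majorant}
|g|\le G^{1/\px}\ \text{on }E\quad\text{and}\quad\int_EG\le C
\qquad\Longrightarrow\qquad \nm{g\chi_E}{\Lp}\le C,
\end{equation}
because $|g|/C\le(G/C)^{1/\px}$ on $E$.

\subsection{Morrey spaces and mixed Morrey-sequence spaces}

Let $p,q,u\in\PP$ with $p(x)\le u(x)$, and put $\gamma(x):=\frac n{p(x)}-\frac n{u(x)}$. The Morrey space $\Mo$ is given by the quasinorm
\[
\nm f\Mo:=\sup_{x\in\Rn,\,r>0}r^{-\gamma(x)}\nm{f\chi_{B(x,r)}}{\Lp}.
\]
For $p\ge1$ it inherits the triangle inequality for series from $\Lp$. Following \cite[Section~3]{AC20}, the space $\lM$ is given by
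\[
\nm{(f_\nu)_\nu}{\lM}:=\inf\Big\{\mu>0:\sum_{\nu\ge0}\Lambda(f_\nu/\mu)\le1\Big\},
\]
where
\[
\Lambda(f):=\sup_{x\in\Rn,\,r>0}\inf\Big\{\lambda>0:\varrho_\px\big(r^{-\gamma(x)}\lambda^{-1/\qx}f\chi_{B(x,r)}\big)\le1\Big\}.
\]
This functional is clearly homogeneous, and monotone in the $|f_\nu|$. The next lemma merely rephrases its definition.

\begin{lemma}\label{lem:def}
\textup{(i)} If $\nm{(f_\nu)_\nu}{\lM}<1$, then there are numbers $\delta_\nu\ge(\nu+2)^{-2}$ with $\sum_\nu\delta_\nu\le2$ and $\nm{\delta_\nu^{-1/\qx}f_\nu}{\Mo}\le1$ for all $\nu$.

\textup{(ii)} Let $C,D\ge1$. If $\delta_\nu>0$, $\sum_\nu\delta_\nu\le D$ and $\nm{\delta_\nu^{-1/\qx}f_\nu}{\Mo}\le C$ for all $\nu$, then $\nm{(f_\nu)_\nu}{\lM}\le CD^{1/q^-}$.
\end{lemma}

\begin{proof}
For $\delta>0$, monotonicity and the unit ball property give
\begin{equation}\label{Lambda}
\Lambda(f)<\delta\quad\Longrightarrow\quad\nm{\delta^{-1/\qx}f}{\Mo}\le1\quad\Longrightarrow\quad\Lambda(f)\le\delta.
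\end{equation}
In (i) take $\delta_\nu:=\Lambda(f_\nu)+(\nu+2)^{-2}$. In (ii) take $\mu:=CD^{1/q^-}$; then \eqref{Lambda} yields $\Lambda(f_\nu/\mu)\le\delta_\nu/D$.
\end{proof}

\section{A convolution inequality}\label{sec:conv}

\subsection{Continuity conditions and averages over balls}

A function $g:\Rn\to\mathbb R$ is \emph{locally $\log$-H\"older continuous} if
\begin{equation}\label{logloc}
|g(x)-g(y)|\le\frac{c_{\log}(g)}{\log(e+1/|x-y|)},\qquad x,y\in\Rn.
\end{equation}
We write $p\in\PPlog$ if $p\in\PP$, the function $1/p$ satisfies \eqref{logloc}, and there is a number $1/p_\infty$ such that
\begin{equation}\label{loginfty}
\Big|\frac1{p(x)}-\frac1{p_\infty}\Big|\lesssim\frac1{\log(e+|x|)},\qquad x\in\Rn.
\end{equation}
On $q$ we shall impose the condition
\begin{equation}\label{loglog}
\Big|\frac1{q(x)}-\frac1{q(y)}\Big|\le\frac{c_q}{\log\log(e^e+1/|x-y|)},\qquad x,y\in\Rn,
\end{equation}
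which is weaker than the local $\log$-H\"older continuity of $1/q$. Finally, put
\[
\omega(x,t):=t^{n/p(x)}\quad\text{for }0<t\le1,\qquad\omega(x,t):=t^{n/p_\infty}\quad\text{for }t>1.
\]

\begin{lemma}\label{lem:Lp}
Let $p\in\PPlog$ with $p\ge1$. Uniformly in $x\in\Rn$ and $t>0$,
\begin{enumerate}
\item[(i)] $\nm{A_tf}{\Lp}\lesssim\nm f\Lp$;
\item[(ii)] $A_tf(x)\lesssim\nm f\Lp\big/\omega(x,t)$;
\item[(iii)] $\nm{\chi_{B(x,t)}}{\Lp}\lesssim\omega(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(y):=(e+|y|)^{-n-1}$. Taking logarithms, we see from \eqref{loginfty} and \eqref{logloc} that
\begin{align}
\sigma^{1/p(y)}&\approx\sigma^{1/p_\infty}&&\text{if }\ h(y)\le\sigma\le2,\label{small}\\
\sigma^{1/p(y)}&\approx\sigma^{1/p(x)}&&\text{if }\ 1\le\sigma\lesssim1+|x-y|^{-n}.\label{large}
\end{align}
Fix $x$ and $t$, and assume that $\nm f\Lp\le1$. Put $F:=\phi_\px(|f|)$ and $G:=h+A_t(F+h)$. Then $\int F\le1$, so $A_t(F+h)\lesssim t^{-n}$ and, by Fubini's theorem, $\int G\lesssim1$. We run one computation for two choices of the numbers $s>0$ and $\beta\in[0,1]$:
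\begin{enumerate}
\item[(a)] $s=G(x)$ and $\beta=1/p(x)$;
\item[(b)] $s=t^{-n}$, with $\beta=1/p(x)$ if $t\le1$ and $\beta=1/p_\infty$ if $t>1$.
\end{enumerate}
For both choices we have $A_t(F+h)(x)\lesssim s$, and
\begin{equation}\label{freeze}
\sigma^{1/p(y)}\approx\sigma^\beta\qquad\text{for }y\in B(x,t)\text{ and }\sigma:=s+h(y).
\end{equation}
Indeed, in (b) with $t>1$ this is \eqref{small}. Otherwise $h(x)\le s\lesssim1+t^{-n}$, and we use \eqref{large} if $\sigma\ge1$, and \eqref{small} at both $y$ and $x$ if $\sigma<1$.

Since $1/p(y)\le1$ and $\beta\le1$, it follows that for almost every $y\in B(x,t)$
\[
|f(y)|\le(F(y)+\sigma)^{1/p(y)}\le(F(y)+\sigma)\,\sigma^{1/p(y)-1}\lesssim\big(F(y)+h(y)+s\big)\,s^{\beta-1}.
\]
(Where $p(y)=\infty$, the first inequality holds because $F(y)<\infty$ forces $|f(y)|\le1$.) Averaging over $B(x,t)$, we obtain $A_tf(x)\lesssim s^\beta$.

With choice (a) this says that $A_tf\lesssim G^{1/\px}$, and (i) follows from \eqref{majorant}. With choice (b) we have $s^\beta=1/\omega(x,t)$, which gives (ii). With choice (b) again, \eqref{freeze} shows that $1/\omega(x,t)\lesssim(t^{-n}+h)^{1/\px}$ on $B(x,t)$, so (iii) also follows from \eqref{majorant}.
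\end{proof}

\begin{proposition}\label{pro:Morrey}
Let $p\in\PPlog$ and $u\in\PP$ with $1\le p(x)\le u(x)\le\infty$. Then, uniformly in $t>0$,
\[
\nm{A_tf}{\Mo}\lesssim\nm f\Mo.
\]
\end{proposition}

\begin{proof}
Let $\nm f\Mo\le1$ and fix $B=B(x,r)$. We must show that $\nm{\chi_BA_tf}{\Lp}\lesssim r^{\gamma(x)}$.

If $t\le r$, then $A_tf=A_t(f\chi_{B(x,2r)})$ on $B$. Lemma~\ref{lem:Lp}(i) gives the bound $c\,(2r)^{\gamma(x)}$, which suffices because $\gamma(x)\le n$.

If $t>r$, then $A_tf\le2^nA_{2t}f(x)$ on $B$. By Lemma~\ref{lem:Lp}(iii) it is therefore enough to prove that
\begin{equation}\label{far}
A_\tau f(x)\lesssim\theta(r)\quad\text{for all }\tau>r,
\end{equation}
where
\[
\theta(\tau):=\frac{\tau^{\gamma(x)}}{\omega(x,\tau)}=
\begin{cases}\tau^{-n/u(x)},&\tau\le1,\\ \tau^{\gamma(x)-n/p_\infty},&\tau\ge1.\end{cases}
\]
Lemma~\ref{lem:Lp}(ii), applied to $f\chi_{B(x,\tau)}$, gives $A_\tau f(x)\lesssim\theta(\tau)$. This proves \eqref{far} unless $\theta(\tau)>\theta(r)$.

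In that event we must have $\tau>1$ and $\gamma(x)>n/p_\infty$, so $\theta\ge1$ everywhere. Lemma~\ref{lem:Lp}(ii), applied to each $f\chi_{B(y,1)}$, shows that $A_1f(y)\lesssim1$ for all $y\in\Rn$. As $B(z,1)\subset B(x,2\tau)$ for $z\in B(x,\tau)$, Fubini's theorem yields
\[
A_\tau f(x)\le2^nA_{2\tau}(A_1f)(x)\lesssim1\le\theta(r).\qedhere
\]
\end{proof}

\subsection{The inequality for sequences}

The following theorem contains \cite[Theorem~4.6]{AC20}, since \eqref{old} implies $m>n$ and \eqref{logloc} for $1/q$ implies \eqref{loglog}.

\begin{theorem}\label{thm:main}
Let $p\in\PPlog$ and $q,u\in\PP$ with $1\le p(x)\le u(x)\le\infty$, and let $q$ satisfy \eqref{loglog}. For every $m>n$ there is $c>0$ such that
\begin{equation}\label{main}
\nm{(\eta_{\nu,m}\ast f_\nu)_\nu}{\lM}\le c\,\nm{(f_\nu)_\nu}{\lM}
\end{equation}
for all $(f_\nu)_\nu\in\lM$.
\end{theorem}

\begin{proof}
\underline{Step 1}: A single function. We have
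\[
\eta_{\nu,m}\le2^{n\nu}\sum_{k\ge0}2^{-(k-1)m}\chi_{B(0,2^{k-\nu})},
\qquad\text{so}\qquad
\eta_{\nu,m}\ast|f|\lesssim\sum_{k\ge0}2^{-k(m-n)}A_{2^{k-\nu}}f.
\]
By Proposition~\ref{pro:Morrey}, for every $m>n$ and uniformly in $\nu$,
\begin{equation}\label{scalar}
\nm{\eta_{\nu,m}\ast|f|}{\Mo}\lesssim\nm f\Mo.
\end{equation}

\underline{Step 2}: Sequences. By homogeneity we may assume that $\nm{(f_\nu)_\nu}{\lM}<1$. Take the numbers $\delta_\nu$ from Lemma~\ref{lem:def}(i), and let $\varepsilon:=(m-n)/2$. Since $(\nu+2)^{-2}\le\delta_\nu\le2$, for all $x,y\in\Rn$
\[
\delta_\nu^{\frac1{q(y)}-\frac1{q(x)}}\le(\nu+2)^{2\left|\frac1{q(x)}-\frac1{q(y)}\right|}\lesssim(1+2^\nu|x-y|)^\varepsilon.
\]
To check the second inequality, suppose first that $|x-y|\le2^{-\nu/2}$. Then the denominator in \eqref{loglog} is at least a constant multiple of $\log(\nu+2)$, so the middle term is bounded. If $|x-y|>2^{-\nu/2}$, the middle term is at most $(\nu+2)^{2c_q}\lesssim2^{\varepsilon\nu/2}\le(2^\nu|x-y|)^\varepsilon$.

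Consequently,
\[
\delta_\nu^{-1/\qx}\,\big(\eta_{\nu,m}\ast|f_\nu|\big)\lesssim\eta_{\nu,m-\varepsilon}\ast\big(\delta_\nu^{-1/\qx}|f_\nu|\big).
\]
As $m-\varepsilon>n$, inequality \eqref{scalar} shows that the right-hand side is bounded in $\Mo$, uniformly in $\nu$. In particular, the convolutions converge absolutely almost everywhere. Lemma~\ref{lem:def}(ii) now gives \eqref{main}.
\end{proof}

\begin{remark}
Neither the bound on $m$ nor the modulus in \eqref{loglog} can be improved in general. Let $p=u=\infty$, so that $\Mo=L_\infty$. Then $f_0=1$ shows that $m>n$ is necessary.

Next let $1/q(x)=1-\zeta(|x|)$, where $\zeta:[0,\infty)\to[0,\frac12]$ is continuous and nondecreasing with $\zeta(0)=0$, and suppose that \eqref{main} holds. Take $f_\nu:=N^{-1/\qx}$ for $1\le\nu\le N$, and $f_\nu:=0$ otherwise. This sequence has quasinorm at most $1$, so $\Lambda(\eta_{\nu,m}\ast f_\nu/(2c))<2/N$ for some $\nu\in\{1,\dots,N\}$. By \eqref{Lambda} and continuity, $\eta_{\nu,m}\ast f_\nu\le2c\,(2/N)^{1/\qx}$ everywhere. Evaluating at the origin and integrating only over $|y|\ge2^{-\nu}$, we get $N^{\zeta(2^{-N})}\lesssim1$. Hence $\zeta(s)\lesssim1/\log\log(1/s)$ for small $s$.
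\end{remark}

\begin{remark}
The centred maximal operator $\sup_{t>0}A_t$ is bounded in $\Lp$ if $p\in\PPlog$ and $p^->1$ \cite[Theorem~4.3.8]{DHHR11}. Using this in place of Lemma~\ref{lem:Lp}(i), the proof of Proposition~\ref{pro:Morrey} shows that it is then bounded in $\Mo$ for every $u\ge p$, because \eqref{far} is uniform in $\tau$. In \cite[Section~5]{AC20} the validity of such a maximal inequality without further restrictions was regarded as unclear.
\end{remark}

\section{Maximal functions characterization}\label{sec:peetre}

We now carry the improvement over to \cite[Theorem~6.4]{AC20}. Fix $\alpha\ge0$, $\alpha_1\le\alpha_2$ and positive measurable weights $\boldsymbol w=(w_j)_{j\in\Nz}$ such that
\[
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\qquad 2^{\alpha_1}w_j\le w_{j+1}\le2^{\alpha_2}w_j.
\]
Let $\varphi_0\in\cS$ be supported in $\{|x|\le2\}$ and have no zeros in $\{|x|\le\frac53\}$. Let $\varphi\in\cS$ be supported in $\{\frac12\le|x|\le2\}$ and have no zeros in $\{\frac35\le|x|\le\frac53\}$, and put $\varphi_j:=\varphi(2^{-j}\cdot)$ for $j\ge1$. The Besov-Morrey space $\BN\subset\cS'$ is defined by the quasinorm
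\[
\nm f\BN:=\nm{(w_j(\varphi_j\hat f)^\vee)_j}{\lM}.
\]

We call $(\psi_j)_{j\in\Nz}\subset\cS$ a \emph{system} if $\psi_j=\psi_1(2^{1-j}\cdot)$ for $j\ge1$ and the following two conditions hold:
\begin{itemize}
\item for some $R\in\Nz$ with $R>\alpha_2$, we have $D^\beta\psi_1(0)=0$ whenever $|\beta|<R$;
\item for some $\varepsilon>0$ and $k\in(1,2]$, the function $\psi_0$ has no zeros in $\{|x|\le k\varepsilon\}$ and $\psi_1$ has no zeros in $\{\varepsilon\le|x|\le2k\varepsilon\}$.
\end{itemize}
With $\Psi_j:=\hat\psi_j$, the Peetre maximal functions of $f\in\cS'$ are
\[
(\Psi_j^\ast f)_a(x):=\sup_{y\in\Rn}\frac{|(\Psi_j\ast f)(y)|}{1+|2^j(x-y)|^a},\qquad a>0.
\]

Like \cite{AC20}, we quote two pointwise estimates in which no function space appears. They go back to Rychkov \cite{Ryc99}; for the present form see the proofs of \cite[Theorems~4.9 and 4.10]{CK20}. If $(\psi_j)$ and $(\tilde\psi_j)$ are systems, $a>\alpha$ and $t>0$, then there is $\kappa>0$ such that, uniformly in $f\in\cS'$ and $\nu\in\Nz$,
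\begin{align}
w_\nu(\Psi_\nu^\ast f)_a&\lesssim\sum_{j\ge0}2^{-\kappa|\nu-j|}\,w_j(\tilde\Psi_j^\ast f)_a,\label{R1}\\
\big(w_\nu(\Psi_\nu^\ast f)_a\big)^t&\lesssim\sum_{j\ge\nu}2^{-\kappa|\nu-j|}\,\eta_{j,(a-\alpha)t}\ast\big(w_j|\Psi_j\ast f|\big)^t.\label{R2}
\end{align}
We also use the following identity, which is immediate from the definitions:
\begin{equation}\label{power}
\nm{(f_\nu)_\nu}{\lM}^t=\nm{(|f_\nu|^t)_\nu}{\ell_{\qx/t}(M_{\px/t,\ux/t})},\qquad t>0.
\end{equation}

The next lemma is \cite[Lemma~6.1]{AC20}. We prove it by smoothing the sequence $(\delta_j)$, in the manner of Tao's frequency envelopes \cite{Tao01}.

\begin{lemma}\label{lem:discrete}
Let $p,q,u\in\PP$ with $p(x)\le u(x)$, let $\kappa>0$, and put $G_\nu:=\sum_{j\ge0}2^{-\kappa|\nu-j|}|g_j|$. Then
\[
\nm{(G_\nu)_\nu}{\lM}\lesssim\nm{(g_j)_j}{\lM}.
\]
\end{lemma}

\begin{proof}
By \eqref{power} with $t=\min\{1,p^-\}$ and the subadditivity of $s\mapsto s^t$, we may assume that $p\ge1$. Let $\nm{(g_j)_j}{\lM}<1$ and take $\delta_j$ from Lemma~\ref{lem:def}(i). Choose $\varepsilon>0$ with $\varepsilon/q^-\le\kappa/2$, and put $\tilde\delta_\nu:=\sum_j2^{-\varepsilon|\nu-j|}\delta_j$. Then $\sum_\nu\tilde\delta_\nu\lesssim1$ and $\tilde\delta_\nu^{-1/\qx}\le2^{\kappa|\nu-j|/2}\delta_j^{-1/\qx}$ almost everywhere. Hence
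\[
\nm{\tilde\delta_\nu^{-1/\qx}G_\nu}{\Mo}\le\sum_j2^{-\kappa|\nu-j|/2}\lesssim1,
\]
and Lemma~\ref{lem:def}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:peetre}
Let $p\in\PPlog$ and $q,u\in\PP$ with $p(x)\le u(x)$, and let $q$ satisfy \eqref{loglog}. If $(\psi_j)$ is a system and $a>\alpha+n/p^-$, then for all $f\in\cS'$
\[
\nm f\BN\approx\nm{(w_j\,\Psi_j\ast f)_j}{\lM}\approx\nm{(w_j(\Psi_j^\ast f)_a)_j}{\lM}.
\]
\end{theorem}

\begin{proof}
Choose $t\in(0,p^-)$ with $(a-\alpha)t>n$. Apply Lemma~\ref{lem:discrete} and then Theorem~\ref{thm:main} to \eqref{R2}, with the exponents $p/t$, $q/t$, $u/t$. By \eqref{power}, the third quantity is bounded by a multiple of the second. The converse holds because $|\Psi_j\ast f|\le(\Psi_j^\ast f)_a$.

By \eqref{R1} and Lemma~\ref{lem:discrete}, the third quantities belonging to any two systems are equivalent. Finally, $(\varphi_j(-\,\cdot))_j$ is a system, with $\varepsilon=\frac65$ and $k=\frac{25}{18}$, and for it the second quantity is a constant multiple of $\nm f\BN$.
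\end{proof}

\begin{remark}
In particular, $\BN$ does not depend on the choice of $\varphi_0$ and $\varphi$ when $p\in\PPlog$ and $q$ satisfies \eqref{loglog}. In \cite[Theorem~6.4]{AC20} the lower bound for $a$ contains in addition the last two terms of \eqref{old}.
\end{remark}

\end{document}
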